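\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\mst{\mathrm{mst}}
\def\neck{\mathcal N}

\title{The maximal length of random minimum spanning trees\\ on high degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the minimum spanning tree of any connected simple $r$-regular graph on $n$ vertices, with independent uniform edge lengths, has expected length at most $(\zeta(3)+\frac12+o(1))n/r$ as $r\to\infty$. The constant is optimal, and this settles a conjecture of Frieze, Ruszink\'o and Thoma from 2000. Regularity is not needed: $n/r$ can be replaced by $\sum_v 1/(d_v+1)$ whenever the minimum degree tends to infinity.

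The main tool is an exact inequality for bond percolation. On any simple graph, the expected number of clusters is at most the value obtained by treating each vertex as a vertex of a complete graph of its own degree.

For large even $r$, we also solve the extremal problem exactly: if $n\ge 2(r+1)$ is divisible by $r+1$, then the unique maximizer is a necklace of near-cliques.
\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{The length of the minimum spanning tree on regular graphs}

On a well-connected regular graph of high degree, the length of the random minimum spanning tree is asymptotically determined by the degree and the number of vertices. Bottlenecks make the tree longer, since it has to cross them even if only long edges are available. We determine how much longer it can become, and which graphs are the worst.

All graphs in this paper are finite. Parallel edges are allowed only when we speak of multigraphs. We write $d_v$ for the degree of a vertex $v$.

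\begin{defi}
Let $G$ be a connected multigraph, and let $\{U_e\}_{e\in E(G)}$ be independent uniform random variables on $[0,1]$. We set
\[
\mst(G):=\E\Big[\min_T\sum_{e\in T}U_e\Big],
\]
where $T$ runs over the spanning trees of $G$. For the complete graph, we write $\mu_m:=\mst(K_m)$.
\end{defi}

Frieze \cite{Fri85} proved that $\mu_m\to\zeta(3)=\sum_{j\ge1}j^{-3}$ as $m\to\infty$. Analogous results were obtained for complete bipartite graphs \cite{FM89}, for hypercubes \cite{Pen98}, and for dense graph sequences with a graphon limit \cite{HV23}. Beveridge, Frieze and McDiarmid \cite{BFM98} showed that $\mst(G)=(\zeta(3)+o(1))n/r$ for $r$-regular graphs on $n$ vertices with a mild edge expansion property, as $r\to\infty$. Frieze, Ruszink\'o and Thoma \cite{FRT00} proved the same under an assumption on the edge connectivity. The following standard example shows that some assumption is needed.

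\begin{defi}
Let $K_{r+1}^-$ be the graph $K_{r+1}$ with one edge deleted; the endpoints of this edge are its \emph{terminals}. For $N\ge2$, the \emph{necklace} $\neck_{r,N}$ consists of $N$ disjoint copies of $K_{r+1}^-$, with terminals $x_i,y_i$, together with the \emph{links} $y_ix_{i+1}$, where $i\in\mathbb Z/N\mathbb Z$.
\end{defi}

The necklace is connected and $r$-regular. Each copy of $K_{r+1}^-$ contributes about $\zeta(3)$ to its minimum spanning tree, and each link about $1/2$. It was proved in \cite{FRT00} that every connected $r$-regular graph satisfies $\mst(G)\le(\zeta(3)+1+o(1))n/r$, and the constant given by the necklace was conjectured to be the true one.

\begin{conj*}[Frieze, Ruszink\'o and Thoma \cite{FRT00}]
There is a sequence $\epsilon_r\to0$ such that every connected $r$-regular graph $G$ on $n$ vertices satisfies $\mst(G)\le\frac nr\big(\zeta(3)+\frac12+\epsilon_r\big)$.
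\end{conj*}

To our knowledge, the constant $\zeta(3)+1$ has not been improved since. Our first result proves the conjecture, because $\mu_{r+1}\to\zeta(3)$.

\begin{theorem}\label{thm:regular}
If $r\ge2$ and $G$ is a connected $r$-regular graph on $n$ vertices, then
\[
\mst(G)\le\frac n{r+1}\Big(\mu_{r+1}+\frac12+\frac{5\log r}{r}\Big).
\]
\end{theorem}

\subsection{Arbitrary degrees and the number of percolation clusters}

Theorem~\ref{thm:regular} is the regular case, with $\lambda=1$, of the following bound.

\begin{theorem}\label{thm:general}
Let $G$ be a $\lambda$-edge-connected graph with minimum degree $\delta\ge2$, where $\lambda\ge1$, and let $\theta_\lambda:=\min\{\frac12,\frac2{\lambda+2}\}$. Then
\[
\mst(G)\le\sum_{v\in V(G)}\frac{1}{d_v+1}\Big(\mu_{d_v+1}+\theta_\lambda+\frac{5\log\delta}{\delta}\Big).
\]
In particular, $\mst(G)\le(\zeta(3)+\theta_\lambda+o(1))\sum_v\frac1{d_v+1}$ as $\delta\to\infty$, uniformly in $G$.
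\end{theorem}

The degrees may be of very different orders, and $\delta$ may grow arbitrarily slowly with the number of vertices. The constant $\theta_\lambda$ is optimal for $\lambda=1$ and for every even $\lambda$; see Remark~\ref{rem:sharp}.

Let $G_p$ be the spanning subgraph of $G$ formed by the edges with $U_e\le p$, which we call \emph{open}. This is Bernoulli bond percolation. Its connected components are called \emph{clusters}, and their number is denoted by $\kappa(G_p)$. We derive Theorem~\ref{thm:general} from the following inequality.

\begin{theorem}\label{thm:clusters}
For every graph $G$ and every $p\in[0,1]$,
\begin{equation}\label{eq:clusters}
\E\kappa(G_p)\le\sum_{v\in V(G)}\frac{\E\kappa\big((K_{d_v+1})_p\big)}{d_v+1}.
\end{equation}
Equality holds if $G$ is a disjoint union of complete graphs.
\end{theorem}

Theorems~\ref{thm:general} and~\ref{thm:clusters} are proved in Subsection~\ref{subsec:proofs}. They relate to earlier work as follows.
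\begin{itemize}
\item[$\circ$] Inequality~\eqref{eq:clusters} has the form of the Caro--Wei bound on the independence number \cite{Car79,Wei81}. The closest result we know is the theorem of Sah, Sawhney, Stoner and Zhao \cite{SSSZ20} that complete graphs maximize the normalized partition functions of ferromagnetic spin models. It covers the Potts model with an integer number $q$ of colors, whereas \eqref{eq:clusters} corresponds to a derivative in $q$ at $q=1$.
\item[$\circ$] As in \cite{SSSZ20}, we introduce vertex weights and use induction by deleting a vertex. Our induction step is a maximum principle. The one-vertex recursion for the left-hand side of \eqref{eq:clusters} fails for the right-hand side, but the errors cancel exactly when we sum over all vertices.
\item[$\circ$] For larger $p$, we count the edges between different clusters. This comparison of a network with a cycle goes back to Lomonosov and Polesskii \cite{LP72}. For the exact result below, we need a version with a remainder term (Lemma~\ref{lem:cycle}).
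\end{itemize}

\subsection{The extremal graphs}

For large even degrees, the necklace is exactly optimal, and all other graphs are separated from it by a constant.

\begin{theorem}\label{thm:exact}
There is an $r_0$ such that the following hold for every even $r\ge r_0$.
\begin{itemize}
\item[a)] If $N\ge2$ and $G$ is a connected $r$-regular graph on $N(r+1)$ vertices that is not isomorphic to $\neck_{r,N}$, then
\[
\mst(G)\le\mst(\neck_{r,N})-\frac1{200}.
\]
\item[b)] With the supremum taken over all connected $r$-regular graphs,
\[
\sup_G\frac{\mst(G)}{|V(G)|}=\frac1{r+1}\left(\Big(1+\frac2{r(r+1)}\Big)\mu_{r+1}+\frac12\right).
\]
\end{itemize}
\end{theorem}

The proof is in Subsection~\ref{subsec:exactproof}. Cooper, Frieze, Ince, Janson and Spencer \cite{CFIJS16} showed that $\mu_m=\zeta(3)+c_1/m+O(m^{-4/3})$, where $c_1=0.038\ldots$. Hence the supremum in part b) equals
\[
\frac{\zeta(3)+\frac12}{r}-\frac{\zeta(3)+\frac12-c_1}{r^2}+O(r^{-7/3}),
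\]
and for large even $r$ the conjecture holds with $\epsilon_r=0$.

We do not determine the exact maximizers for odd $r$, where bridges can occur. Theorem~\ref{thm:regular} shows that necklaces are asymptotically optimal there too. They are not exactly optimal for $r=3$; see Remark~\ref{rem:cubic}.

\subsection{Outline}

Section~\ref{sec:general} deals with arbitrary degree sequences. Subsection~\ref{subsec:background} recalls two standard formulae. In Subsection~\ref{subsec:proofs}, we state two lemmata and deduce Theorems~\ref{thm:clusters} and~\ref{thm:general}, and the lemmata are proved in Subsection~\ref{subsec:lemmata}. Section~\ref{sec:exact} proves Theorem~\ref{thm:exact} through a stability estimate, and is arranged in the same order. Apart from the formulae of Subsection~\ref{subsec:background}, the only external result used in the proofs is $\mu_m\to\zeta(3)$.

\section{Graphs with arbitrary degrees}\label{sec:general}

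\subsection{Background}\label{subsec:background}

For a vertex set $S$, we denote by $\partial S$ the set of edges with exactly one endpoint in $S$. A multigraph is \emph{$\lambda$-edge-connected} if $|\partial S|\ge\lambda$ for every nonempty proper vertex set $S$.

By Kruskal's algorithm, for $p\le s$ the minimum spanning forest of $G_s$ has exactly $\kappa(G_p)-\kappa(G_s)$ edges longer than $p$. Its length is therefore
\begin{equation}\label{eq:forest}
\int_0^s\kappa(G_p)\,dp-s\,\kappa(G_s).
\end{equation}
For connected $G$ and $s=1$, this gives the formula of Avram and Bertsimas \cite{AB92}:
\begin{equation}\label{eq:integral}
\mst(G)=\int_0^1f_G(p)\,dp,\qquad\text{where }f_G(p):=\E\kappa(G_p)-1.
\end{equation}
We abbreviate $f_d:=f_{K_{d+1}}$.

We use the Margulis--Russo formula in the following form. If $\Psi(G_p)$ depends only on the partition into clusters, then
\begin{equation}\label{eq:russo}
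(1-p)\frac{d}{dp}\E\Psi(G_p)=\E\sum_e\big(\Psi(G_p+e)-\Psi(G_p)\big),
\end{equation}
where $e$ runs over the edges joining different clusters. The number of these edges is
\[
X(G_p):=\frac12\sum_{C}|\partial C|.
\]
Here and below, $\sum_C$ denotes a sum over the clusters.

\subsection{Proofs of the results}\label{subsec:proofs}

Our main lemma is a weighted form of Theorem~\ref{thm:clusters}.

\begin{notation}
Fix $p\in[0,1]$. For a graph $G$ and $x\in[0,1]^{V(G)}$, let
\[
F_G(x):=\E\sum_C\prod_{v\in C}x_v,\qquad
\varphi_d(y):=\frac{F_{K_{d+1}}(y,\ldots,y)}{d+1},\qquad
\Phi_G(x):=\sum_{v\in V(G)}\varphi_{d_v}(x_v).
\]
\end{notation}

\begin{lemma}\label{lem:weighted}
For every graph $G$ and every $x\in[0,1]^{V(G)}$, we have $F_G(x)\le\Phi_G(x)$.
\end{lemma}

Connectivity enters through the second lemma.

\begin{lemma}\label{lem:decay}
Let $G$ be $\lambda$-edge-connected, where $\lambda\ge1$, and let $a:=\max\{1,\lambda/2\}$. Then $f_G(p)/(1-p)^a$ is nonincreasing on $[0,1)$. In particular, $f_G(p)\le(|V(G)|-1)e^{-\lambda p/2}$.
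\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}]
Apply Lemma~\ref{lem:weighted} with $x=(1,\ldots,1)$. Both sides of \eqref{eq:clusters} are additive over components and agree for complete graphs, which gives the case of equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Integrating \eqref{eq:clusters} and using \eqref{eq:integral} for complete graphs, we get, for every graph $G$ and every $s\in[0,1]$,
\begin{equation}\label{eq:early}
\int_0^s\E\kappa(G_p)\,dp\le\sum_v\int_0^s\frac{1+f_{d_v}(p)}{d_v+1}\,dp\le\sum_v\frac{\mu_{d_v+1}+s}{d_v+1}.
\end{equation}
If $2\le\delta\le8$, then $5\log\delta/\delta>1$, and \eqref{eq:early} with $s=1$ proves the theorem.

Suppose now that $\delta\ge9$, and take $s:=4\log\delta/\delta<1$. For $d\ge\delta$, we have $s\ge4\log d/d$. Since $K_{d+1}$ is $d$-edge-connected, Lemma~\ref{lem:decay} gives
\begin{equation}\label{eq:cliquetail}
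f_d(s)\le de^{-ds/2}\le\frac1d\le\frac1\delta.
\end{equation}
Next we apply Lemma~\ref{lem:decay} to $G$, noting that $1/(a+1)=\theta_\lambda$. Together with \eqref{eq:clusters} and \eqref{eq:cliquetail}, it yields
\begin{equation}\label{eq:late}
\int_s^1f_G(p)\,dp\le f_G(s)\int_s^1\Big(\frac{1-p}{1-s}\Big)^a dp\le\theta_\lambda f_G(s)\le\theta_\lambda\Big(1+\frac1\delta\Big)\sum_v\frac1{d_v+1}.
\end{equation}
The theorem follows by adding \eqref{eq:early} and \eqref{eq:late}, since $s+\theta_\lambda/\delta\le5\log\delta/\delta$.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
Fix an even $\lambda$, let $N\ge2$, and choose any integers $d_1,\ldots,d_N$ with minimum $\delta>\max\{\lambda,8\}$. Delete $\lambda/2$ disjoint edges $x_{i,j}y_{i,j}$ from a copy of $K_{d_i+1}$, and add the links $y_{i,j}x_{i+1,j}$, with $i$ taken modulo $N$. The degrees are unchanged, so the resulting graph $G$ has $\sum_v1/(d_v+1)=N$. It is $\lambda$-edge-connected: a cut either splits one of the near-cliques, and then has at least $\delta-1$ edges, or contains two full bundles of $\lambda/2$ links.

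Each open link reduces the number of clusters by at most one, and the number of clusters is at least the number of completely closed bundles. Hence
\[
\E\kappa(G_p)\ge\sum_{i=1}^N\Big(f_{d_i}(p)-\frac{\lambda p}2\Big)\qquad\text{and}\qquad\E\kappa(G_p)\ge N(1-p)^{\lambda/2}.
\]
Use the first bound below $s=4\log\delta/\delta$ and the second one above it. By \eqref{eq:cliquetail} and the monotonicity of $f_d$,
\[
\mst(G)\ge\sum_{i=1}^N\Big(\mu_{d_i+1}-\frac1\delta-\frac{\lambda s^2}4+\theta_\lambda-s\Big)-1=\big(\zeta(3)+\theta_\lambda-o(1)\big)N
\]
as $\delta,N\to\infty$. Since $\theta_1=\theta_2$, this also covers $\lambda=1$.
\end{remark}

\subsection{Proofs of the lemmata}\label{subsec:lemmata}

\begin{proof}[Proof of Lemma~\ref{lem:weighted}]
We use induction on $n=|V(G)|$. For $n=0$, both sides vanish. Let $n\ge1$ and write $\partial_w:=\partial/\partial x_w$. For a vertex $w$, define $x^w\in[0,1]^{V(G)\setminus\{w\}}$ by
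\[
x^w_u:=\begin{cases}(1-p)x_u&\text{if }u\sim w,\\ x_u&\text{otherwise.}\end{cases}
\]

\emph{First, we derive a recursion for $F_G$.} The polynomial $F_G$ is affine in $x_w$, and $x_w\partial_wF_G$ is the contribution of the cluster containing $w$. The other clusters of $G_p$ are the clusters $C$ of $(G-w)_p$ that have no open edge to $w$. Since $G$ is simple, this has conditional probability $(1-p)^{|\{u\in C:\,u\sim w\}|}$ given $(G-w)_p$. Therefore
\begin{equation}\label{eq:recF}
x_w\partial_wF_G(x)=F_G(x)-F_{G-w}(x^w).
\end{equation}
Summing \eqref{eq:recF} over the vertices of $K_{d+1}$ at $x=(y,\ldots,y)$, and dividing by $d+1$, we obtain
\begin{equation}\label{eq:recphi}
y\varphi_d'(y)=\varphi_d(y)+d\big(\varphi_d(y)-\varphi_{d-1}((1-p)y)\big),
\end{equation}
where the last term is absent if $d=0$.

\emph{Next, we show that $\Phi_G$ satisfies the same recursion after summing over $w$.} Deleting $w$ lowers the degree of each of its neighbors by one, so
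\[
\Phi_G(x)-\Phi_{G-w}(x^w)=\varphi_{d_w}(x_w)+\sum_{u\sim w}\big(\varphi_{d_u}(x_u)-\varphi_{d_u-1}((1-p)x_u)\big).
\]
When we sum over $w$, the bracket belonging to $u$ appears exactly $d_u$ times. By \eqref{eq:recphi},
\[
\sum_w\big(\Phi_G(x)-\Phi_{G-w}(x^w)\big)=\sum_ux_u\varphi_{d_u}'(x_u)=\sum_wx_w\partial_w\Phi_G(x).
\]
Combining this with \eqref{eq:recF}, we see that $\Delta_G:=F_G-\Phi_G$ satisfies
\begin{equation}\label{eq:sumrule}
n\,\Delta_G(x)=\sum_wx_w\partial_w\Delta_G(x)+\sum_w\Delta_{G-w}(x^w).
\end{equation}

\emph{Finally, we evaluate \eqref{eq:sumrule} at a maximum point $x$ of $\Delta_G$ on $[0,1]^{V(G)}$.} If $x_w=0$, then $x_w\partial_w\Delta_G(x)=0$ trivially. If $0<x_w<1$, then the same holds by maximality. If $x_w=1$, then, writing $C_w$ for the cluster of $w$,
\[
\partial_wF_G(x)=\E\prod_{v\in C_w\setminus\{w\}}x_v\le1=\varphi_{d_w}'(1).
\]
The last equality holds because the cluster sizes in $K_{d+1}$ add up to $d+1$. Thus the first sum in \eqref{eq:sumrule} is nonpositive, and so is the second one by induction. Hence the maximum of $\Delta_G$ is at most $0$.
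\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Since $G$ is connected, $X(G_p)\ge\kappa(G_p)-1$. If $\kappa(G_p)\ge2$, then each cluster has at least $\lambda$ boundary edges, so $X(G_p)\ge\lambda\kappa(G_p)/2$. Thus $X(G_p)\ge a(\kappa(G_p)-1)$ in all cases, and \eqref{eq:russo} gives
\[
(1-p)f_G'(p)=-\E X(G_p)\le-af_G(p).
\]
This is the claimed monotonicity. The last statement follows from $f_G(0)=|V(G)|-1$.
\end{proof}

\section{The extremal graphs of even degree}\label{sec:exact}

\subsection{Beads and a stability estimate}

Throughout this section, $r$ is a large even integer, except in Remark~\ref{rem:cubic}. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $r\to\infty$, uniformly over all graphs under consideration. We write
\[
m:=r+1,\qquad s:=\frac{10\log r}r,\qquad\mu^-:=\mst(K_m^-),\qquad\chi(x):=\frac x2-1+\frac1{x+1}.
\]
Note that $\mu_m\le\mu^-$, and that $\chi(k)$ is the value of $\mst$ for a cycle of length $k$.

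Let $G$ be a connected $r$-regular graph. Since $r$ is even, $|\partial S|$ is even for every vertex set $S$; in particular, $G$ is $2$-edge-connected. Since $G$ is simple,
\begin{equation}\label{eq:smallsets}
|\partial S|\ge|S|(m-|S|)\ge r\qquad\text{whenever }1\le|S|\le r.
\end{equation}

\begin{defi}
A \emph{bead} is a set $B\subseteq V(G)$ with $|B|\le3r/2$ and $|\partial B|=2$.
\end{defi}

By \eqref{eq:smallsets}, a bead has at least $m$ vertices. If it has exactly $m$, then counting degrees shows that it induces $K_m^-$, and that its two boundary edges are attached to the terminals.

Distinct beads are disjoint. Otherwise, there would be beads $B,B'$ such that $B\cap B'$ and $B\setminus B'$ are both nonempty. The boundaries of these two sets are contained in $\partial B\cup\partial B'$, and one of the sets has at most $3r/4$ vertices. This contradicts \eqref{eq:smallsets}.

\begin{prop}\label{prop:stability}
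Let $r$ be even and sufficiently large. Let $G$ be a connected $r$-regular graph with $n\ge2m$ vertices and $b$ beads, and put $N:=n/m$, which need not be an integer. Then
\[
\mst(G)\le N\mu^-+\chi(N)-\frac{N-b}{150}.
\]
\end{prop}

\subsection{Proofs of the results}\label{subsec:exactproof}

We need three lemmata, which are proved in Subsection~\ref{subsec:exactlemmata}. The first one bounds the cost of connecting a bead.

\begin{lemma}\label{lem:bead}
Every bead $B$ induces a connected graph, and
\[
\mst(G[B])\le\frac{|B|}m\,\mu^-+o(1)\,\frac{|B|-m}m.
\]
\end{lemma}

The second one will be applied to the vertices outside the beads.

\begin{lemma}\label{lem:rest}
Let $R\subseteq V(G)$, $\rho:=|R|/m$ and $Y:=\kappa(G[R]_s)$. Then
\[
\E(Y-\rho)^+\le\frac{2|\partial R|}r+o(1)\rho.
\]
\end{lemma}

The third one says that cycles are the worst $2$-edge-connected multigraphs, and that every branching gives a definite saving.

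\begin{lemma}\label{lem:cycle}
Let $H$ be a loopless $2$-edge-connected multigraph on $k\ge1$ vertices, and let $\Gamma(H):=\chi(k)-\mst(H)$.
\begin{itemize}
\item[a)] If $H$ has $D$ vertices of degree at least $4$, then $\Gamma(H)\ge D/15$.
\item[b)] If all vertices outside a set $Q\subseteq V(H)$ have degree $2$, then $|\partial Q|\le6|Q|+18\,\Gamma(H)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Let $R$ be the set of vertices that lie in no bead, and put
\[
t:=|\partial R|,\qquad\rho:=\frac{|R|}m,\qquad J:=\sum_{B\text{ bead}}\frac{|B|-m}m,\qquad Y:=\kappa(G[R]_s).
\]
Then $N=b+J+\rho$. Let $H$ be the random multigraph obtained from $G$ by contracting each bead and each cluster of $G[R]_s$, and deleting the loops. It has $b+Y$ vertices, its degrees are even, and it is $2$-edge-connected. Below, $\mst(H)$ is computed with fresh uniform lengths, so that it is a function of $H$. We abbreviate $\Gamma:=\Gamma(H)$.

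\emph{First, we construct a spanning tree.} Take a minimum spanning tree of each bead and the minimum spanning forest of $G[R]_s$. Adding any spanning tree of $H$ gives a spanning tree of $G$.

Given $G[R]_s$, the lengths of the edges of $H$ are independent. They are uniform on $[s,1]$ for edges inside $R$, and uniform on $[0,1]$ for the others. Write $U_e=s+(1-s)U_e'\le s+U'_e$ in the first case and $U_e=U_e'$ in the second, and choose the spanning tree of $H$ that is minimal for $U'$. It has at most $Y$ edges inside $R$, so its conditional expected length is at most $\mst(H)+sY$. By \eqref{eq:forest}, the term $sY$ cancels, and
\begin{equation}\label{eq:construction}
\mst(G)\le\sum_{B\text{ bead}}\mst(G[B])+\int_0^s\E\kappa(G[R]_p)\,dp+\E\big[\chi(b+Y)-\Gamma\big].
\end{equation}

\emph{Next, we bound the three terms.} By Lemma~\ref{lem:bead}, the first one is at most $(b+J)\mu^-+o(1)J$.

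For the second one, apply \eqref{eq:early} to $G[R]$. At most $t$ vertices have degree less than $r$ in $G[R]$. Each of them contributes at most $s$ to the middle expression of \eqref{eq:early}, because $1+f_d\le d+1$. So the second term is at most $\rho(\mu^-+s)+ts$.

For the third one, note that $\frac14\le\chi'\le\frac12$ on $[1,\infty)$, and that $b+Y\ge1$ and $b+\rho\ge1$. Hence
\[
\chi(b+Y)\le\chi(b+\rho)+\frac12(Y-\rho)^+-\frac14(\rho-Y)^+
\qquad\text{and}\qquad
\chi(b+\rho)\le\chi(N)-\frac J4.
\]
Substituting these bounds into \eqref{eq:construction} and using Lemma~\ref{lem:rest}, we obtain
\begin{equation}\label{eq:collected}
\mst(G)-N\mu^--\chi(N)\le-\frac J4-\frac14\E(\rho-Y)^+-\E\Gamma+o(1)(J+\rho+t).
\end{equation}

\emph{It remains to bound $\Gamma$ from below.} The contracted beads have degree $2$ in $H$. Thus Lemma~\ref{lem:cycle}~b), applied to the set of contracted clusters, and Lemma~\ref{lem:rest} give
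\[
t\le6\,\E Y+18\,\E\Gamma\le(6+o(1))\rho+\frac{12t}r+18\,\E\Gamma.
\]
Therefore $t=O(\rho+\E\Gamma)$. For large $r$, the right-hand side of \eqref{eq:collected} is then at most
\begin{equation}\label{eq:absorbed}
-\frac J4-\frac14\E(\rho-Y)^+-\frac12\E\Gamma+o(1)(J+\rho).
\end{equation}

Consider a cluster of $G[R]_s$ whose degree in $H$ is less than $4$. Either it equals $V(G)$, or it has exactly two boundary edges in $G$ without being a bead. In both cases, it has more than $3r/2$ vertices. So there are at most $2|R|/(3r)\le3\rho/4$ such clusters, and Lemma~\ref{lem:cycle}~a) yields
\[
15\,\Gamma\ge Y-\frac{3\rho}4\ge\frac\rho4-(\rho-Y)^+.
\]
Consequently, for large $r$, the expression \eqref{eq:absorbed} is at most
\[
-\frac J4-\frac\rho{120}+o(1)(J+\rho)\le-\frac{J+\rho}{150}=-\frac{N-b}{150}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\pi(p)$ be the probability that the terminals are connected in $(K_m^-)_p$. They are joined by $r-1$ edge-disjoint paths of length two, so $1-\pi(p)\le(1-p^2)^{r-1}$.

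In the necklace, add the open links one by one to the percolated copies of $K_m^-$. Each of them merges two clusters, with one exception: if all links are open and the terminals are connected within every copy, then the last link does not. Hence \eqref{eq:integral} gives
\begin{align*}
\mst(\neck_{r,N})&=N(\mu^-+1)-\frac N2-1+\int_0^1p^N\pi(p)^N\,dp\\
&=N\mu^-+\chi(N)-\int_0^1p^N\big(1-\pi(p)^N\big)\,dp.
\end{align*}
Since $1-\pi^N\le N(1-\pi)$ and $Np^N\le p/(1-p)\le2p/(1-p^2)$, the last integrand is at most $2p(1-p^2)^{r-2}$. Thus
\begin{equation}\label{eq:necklace}
\mst(\neck_{r,N})\ge N\mu^-+\chi(N)-\frac1{r-1}.
\end{equation}

For part a), note that $G$ has at most $N$ beads. If it had exactly $N$, they would partition $V(G)$ and each would induce $K_m^-$. Then $G$ would be the necklace, by connectivity. So $b\le N-1$, and Proposition~\ref{prop:stability} and \eqref{eq:necklace} give
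\[
\mst(G)\le\mst(\neck_{r,N})+\frac1{r-1}-\frac1{150}.
\]
This proves a) for large $r$.

For part b), we first show that the supremum is $(\mu^-+\frac12)/m$. The lower bound follows from \eqref{eq:necklace} by letting $N\to\infty$. For $n\ge2m$, the upper bound follows from Proposition~\ref{prop:stability}, since $\chi(N)<N/2$ and $b\le N$. For $n<2m$, the graph is $r$-edge-connected by \eqref{eq:smallsets}, so Theorem~\ref{thm:general} gives the stronger bound $\mst(G)/n\le(\mu_m+o(1))/m$.

Finally, we compute $\mu^-$. A given edge of $K_m$ is open, and is the only connection between its endpoints, with probability $p(1-\pi(p))$. Hence $f_{K_m^-}(p)-f_r(p)=p(1-\pi(p))$. On the other hand, \eqref{eq:russo} gives $-f_r'(p)=\binom m2(1-\pi(p))$. Integrating by parts,
\[
\mu^--\mu_m=-\binom m2^{-1}\int_0^1pf_r'(p)\,dp=\frac{2\mu_m}{r(r+1)}.\qedhere
\]
\end{proof}

\begin{remark}[Cubic graphs]\label{rem:cubic}
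For $r=3$, we have $f_{K_4^-}(p)=3-5p+2p^3+p^4-p^5$ and $\pi(p)=2p^2+2p^3-5p^4+2p^5$. Thus $\mst(K_4^-)=31/30$, and long necklaces have expected length $23/60=966/2520$ per vertex in the limit.

Let $B$ be obtained from $K_4^-$ by joining a new vertex to both terminals. Then $\mst(B)=\frac{31}{30}+\int_0^1p^2\pi(p)\,dp=\frac{547}{420}$. Take a tree with $L$ leaves and $L-2$ vertices of degree $3$, and identify each leaf with the new vertex of its own copy of $B$. This gives a connected cubic graph on $6L-2$ vertices with $\mst=\frac{547}{420}L+\frac{2L-3}2$. The length per vertex tends to $967/2520$, so the formula of Theorem~\ref{thm:exact}~b) fails for $r=3$.
\end{remark}

\subsection{Proofs of the lemmata}\label{subsec:exactlemmata}

\begin{proof}[Proof of Lemma~\ref{lem:bead}]
The smaller side of any cut of $G[B]$ has at most $3r/4$ vertices. So $G[B]$ is $(r-2)$-edge-connected by \eqref{eq:smallsets}. If $|B|=m$, then $G[B]=K_m^-$ and there is nothing more to prove.

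Let $|B|\ge m+1$. By Lemma~\ref{lem:decay},
\[
\int_s^1f_{G[B]}(p)\,dp\le|B|e^{-(r-2)s/2}=O(r^{-4}).
\]
All vertices of $G[B]$ have degree $r$, except for at most two, whose degree $d$ is $r-1$ or $r-2$. For such $d$, the convergence $\mu_j\to\zeta(3)$ gives
\[
\frac{\mu_{d+1}+s}{d+1}=\frac{\mu_m+s}m+o\Big(\frac1m\Big).
\]
Applying \eqref{eq:integral} and \eqref{eq:early} to $G[B]$, we get
\[
\mst(G[B])\le\frac{|B|}m(\mu_m+s)-s+o\Big(\frac1m\Big)=\frac{|B|}m\mu_m+s\,\frac{|B|-m}m+o\Big(\frac1m\Big).
\]
This proves the lemma, since $|B|-m\ge1$ and $\mu_m\le\mu^-$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rest}]
Let $t:=|\partial R|$. Call a cluster of $G[R]_p$ \emph{small} if it has at most $r$ vertices, and let $Z_p$ be the number of small clusters. There are at most $\rho$ other clusters, so $(Y-\rho)^+\le Z_s$.

By \eqref{eq:smallsets}, a small cluster has at least $r$ boundary edges in $G$. At most $2t/r$ clusters send $r/2$ or more edges out of $R$. Every other small cluster sends at least $r/2$ edges to other clusters of $G[R]_p$. Hence at least $\frac r4(Z_p-2t/r)$ edges of $G[R]$ join a small cluster to another cluster. Opening such an edge decreases $Z_p$ by at least one, and opening an edge never increases $Z_p$. By \eqref{eq:russo},
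\[
(1-p)\frac d{dp}\E Z_p\le-\frac r4\Big(\E Z_p-\frac{2t}r\Big).
\]
Since $Z_0=|R|$, it follows that $\E Z_s\le2t/r+|R|(1-s)^{r/4}\le2t/r+\rho\,mr^{-5/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
For $j\ge1$, let $\gamma_j:=\chi(j)-\chi(j-1)=\frac12-\frac1{j(j+1)}$. Then
\[
\gamma_1=0,\qquad\gamma_j\ge\frac13\ \text{ for }j\ge2,\qquad\chi(j)+j\gamma_j=j-1.
\]
Write $\kappa:=\kappa(H_p)$ and $X:=X(H_p)$, and consider $g(p):=(1-p)\E\chi(\kappa)$. By \eqref{eq:russo},
\[
-g'(p)=\E\big[\chi(\kappa)+X\gamma_\kappa\big]=\E[\kappa-1]+\E\big[(X-\kappa)\gamma_\kappa\big].
\]
If $\kappa\ge2$, then $X-\kappa=\frac12\sum_C(|\partial C|-2)$, and all terms of this sum are nonnegative. If $\kappa=1$, then both $\gamma_\kappa$ and $\sum_C(|\partial C|-2)^+$ vanish. Since $g(0)=\chi(k)$ and $g(1)=0$, integration and \eqref{eq:integral} give
\begin{equation}\label{eq:remainder}
\Gamma(H)\ge\frac16\int_0^1\E\sum_C(|\partial C|-2)^+\,dp.
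\end{equation}

For part a), a vertex of degree $d\ge4$ forms a cluster by itself with probability $(1-p)^d$. It therefore contributes $\frac{d-2}{6(d+1)}\ge\frac1{15}$ to the right-hand side of \eqref{eq:remainder}.

For part b), consider an edge of $\partial Q$. Its endpoint outside $Q$ is isolated in $H_p$ with probability $(1-p)^2$, and then the edge lies in the boundary of a cluster meeting $Q$. At most $|Q|$ clusters meet $Q$, so
\[
\E\sum_C(|\partial C|-2)^+\ge(1-p)^2|\partial Q|-2|Q|.
\]
Now \eqref{eq:remainder} gives $6\,\Gamma(H)\ge|\partial Q|/3-2|Q|$.
\end{proof}

\end{document}
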